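\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}

\title{Sidorenko exponents of hypergraphs without domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sidorenko exponent $s(F)$ of an $r$-partite $r$-graph $F$ is the least $s$ such that $F$ has homomorphism density at least $p^s$ in every $r$-graph of edge density $p$. Hyunwoo Lee bounded $s(F)$ when the links of one part of $F$ lie in a dominating hypergraph. We prove a bound in which this hypergraph is arbitrary. It gives $s(F)=O_r(\kappa^{r-2}e(F))$, where $\kappa$ is the skeletal degeneracy of $F$, and hence $s(F)=O_r(e(F)^{r/2})$.

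We also show that the $r$-uniform tight cycle of length $r\ell$ has Sidorenko exponent $r\ell+O_r(1)$, which proves two conjectures of Lee in a stronger form. Finally, we strengthen Lee's upper bound on the extremal numbers of apex hypergraphs. The new bound is tight for many non-Sidorenko bases, and it disproves his conjecture that the Sidorenko exponent of the base determines the order of these extremal numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For $r$-graphs $F$ and $H$, let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism, that is, sends edges to edges. The \emph{edge density} of $H$ is $p(H)=r!\,e(H)/v(H)^r$.

\begin{definition}
The \emph{Sidorenko exponent} $s(F)$ of an $r$-partite $r$-graph $F$ is the least $s$ such that $t_F(H)\ge p(H)^s$ for every $r$-graph $H$. We call $F$ \emph{Sidorenko} if $s(F)=e(F)$.
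\end{definition}

Random hypergraphs show that $s(F)\ge e(F)$. Sidorenko~\cite{Sid} conjectured that equality holds for bipartite graphs. A counterexample was announced recently~\cite{OAI}, but the failure is limited: a theorem of Conlon, Fox and Sudakov~\cite{CFS} gives
\begin{equation}\label{eq:CFS}
s(G)\le e(G)+v(G)/2\qquad\text{for every bipartite graph }G.
\end{equation}
No bound of this strength is known for $r\ge3$, where non-Sidorenko examples are plentiful. Conlon, Lee and Sidorenko~\cite{CLS} showed that they include the $3$-partite tight cycles and the linear hypergraphs of odd girth. Nie and Spiro~\cite{NS} posed the general problem of estimating $s(F)$. (Their parameter is our $s(F)-e(F)$.)

Hyunwoo Lee~\cite{Lee} approached this problem through links. Suppose that the last part of $F$ is $\{v_1,\dots,v_t\}$. The \emph{link} $L_i$ is the $(r-1)$-graph formed by the sets $f$ with $f\cup\{v_i\}\in E(F)$, on the vertices that these sets cover, and $(L_1,\dots,L_t)$ is the \emph{link profile} of $F$. A hypergraph $M$ is \emph{dominating} if $t_M(H)^{1/e(M)}\ge t_{M'}(H)^{1/e(M')}$ for all $H$ and all nonempty $M'\subseteq M$. Let $d_M(S)$ count the edges of $M$ that meet $S$.

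\begin{theorem}[{Lee~\cite[Theorem 1.6]{Lee}}]\label{thm:Lee}
Let $M$ be a dominating $(r-1)$-graph, and let $F$ have link profile $(L_1,\dots,L_t)$, where $L_1=M$ and $L_i\subseteq M$ for all $i$. Then $s(F)\le\sum_{i} d_M(V(L_i))$.
\end{theorem}

Few dominating hypergraphs are known, and this restricts the use of Theorem~\ref{thm:Lee}.

Lee also related $s(F)$ to extremal numbers. Let $F(t)$ be obtained from $F$ by taking $t$ new vertices, each with link $F$, and put $F(t_1,\dots,t_\ell)=F(t_1,\dots,t_{\ell-1})(t_\ell)$. For a $q$-partite $q$-graph $F$, he proved~\cite[Theorem 1.8]{Lee} that
\begin{equation}\label{eq:Lee}
\ex(n,F(t_1,\dots,t_\ell))=O\Big(n^{q+\ell-\frac{1}{s(F)t_1\cdots t_{\ell-1}}}\Big).
\end{equation}
He conjectured~\cite[Conjecture 6.4]{Lee} that this is tight when $\ell=1$ and $t_1$ is large. The following theorem confirms the conjecture for Sidorenko $F$. To our knowledge, the remaining case was open.

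\begin{theorem}[Chen--Liu--Yang--Ye~\cite{CLYY}]\label{thm:CLYY}
If $F$ is a $q$-partite $q$-graph and $t$ is sufficiently large in terms of $F$, then $\ex(n,F(t))=\Omega(n^{q+1-1/e(F)})$.
\end{theorem}

\subsection{Main theorems}

All hypergraphs that we count or forbid have at least one edge and no isolated vertices. The \emph{skeleton} of $F$ is the graph joining two vertices when they lie in a common edge. The \emph{skeletal degeneracy} $\kappa(F)$, introduced in~\cite{FSSTZ}, is the least $\kappa$ for which $V(F)$ can be ordered so that each vertex has at most $\kappa$ earlier neighbours in the skeleton.

Our first theorem removes the domination hypothesis from Theorem~\ref{thm:Lee}.

\begin{theorem}\label{thm:links}
Let $r\ge3$ and let $M$ be any $(r-1)$-partite $(r-1)$-graph, with parts $V_1,\dots,V_{r-1}$. Let $F$ have link profile $(L_1,\dots,L_t)$, where $L_1=M$ and $L_i\subseteq M$ for all $i$. Then
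\begin{equation}\label{eq:main}
s(F)\le 2^{r-1}\kappa(M)^{r-2}\sum_{i=1}^t v(L_i).
\end{equation}
If the part-preserving automorphisms of $M$ act transitively on each part, then also
\begin{equation}\label{eq:sym}
s(F)\le \frac{s(M)}{e(M)}\sum_{i=1}^t\max_{j} d_M(V(L_i)\cap V_j).
\end{equation}
\end{theorem}

\begin{remark}
The power of $\kappa(M)$ in \eqref{eq:main} is optimal, since both sides have order $m^r$ for $F=K^{(r)}_{m,\dots,m}$.

For $r=3$, inequality \eqref{eq:main} contains Theorem~\ref{thm:Lee} up to a factor of $16$. Indeed, testing domination on a large clique with isolated vertices added shows that no subgraph of a dominating graph $M$ has larger average degree than $M$. Hence the minimum degree of $M$ is at least $e(M)/v(M)\ge\kappa(M)/2$, and $d_M(S)\ge\kappa(M)|S|/4$ for all $S$. The gain can be unbounded: for $M=K_{2,N}$, a link with one edge contributes $16$ to \eqref{eq:main} and $N+1$ to Theorem~\ref{thm:Lee}.

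For all $r$, if $M$ is dominating and has the stated symmetry, then $s(M)=e(M)$. In that case \eqref{eq:sym} is never worse than Theorem~\ref{thm:Lee}, and it can be better by a factor approaching $r-1$. This covers every $M$ used in the applications in~\cite{Lee}.
\end{remark}

The tight cycle $C^{(r)}_m$ has vertex set $\mathbb Z_m$, and its edges are the sets of $r$ consecutive elements. From Theorem~\ref{thm:Lee}, Lee deduced that $s(C^{(3)}_{3\ell})\le7\ell$ and $s(C^{(r)}_{r\ell})=O_r(\ell^{r-1})$. He conjectured that $s(C^{(3)}_{3\ell})=(3+o(1))\ell$ and that $s(C^{(r)}_{r\ell})=O_r(\ell)$~\cite[Conjectures 6.1 and 6.2]{Lee}. Our second theorem determines these exponents up to an additive constant.

\begin{theorem}\label{thm:cycles}
For all $r\ge3$ and $\ell\ge2$,
\[
r\ell\le s\big(C^{(r)}_{r\ell}\big)\le r\ell+(2r+1)2^r-6r.
\]
In particular, $s(C^{(3)}_{3\ell})\le3\ell+38$.
\end{theorem}

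Some error term is necessary, because $s(C^{(3)}_{3\ell})>3\ell$ by~\cite{CLS}.

Our third theorem strengthens \eqref{eq:Lee}. For $q\ge k$, the \emph{$q$-expansion} of a $k$-graph is obtained by adding $q-k$ new vertices to each edge, with different edges receiving different vertices.

\begin{theorem}\label{thm:extremal}
Let $q\ge k\ge1$, let $F$ be the $q$-expansion of a $k$-partite $k$-graph $G$, and put
\[
\rho=\max\Big\{e(G),\ \frac kq\,s(G)\Big\}.
\]
Then, for all positive integers $t_1,\dots,t_\ell$,
\[
\ex(n,F(t_1,\dots,t_\ell))=O_{F,t_1,\dots,t_\ell}\Big(n^{q+\ell-\frac1{\rho\,t_1\cdots t_{\ell-1}}}\Big).
\]
\end{theorem}

The case $k=q$ is exactly \eqref{eq:Lee}. For $k<q$ we may have $\rho<s(F)$, and then Lee's conjecture fails for $F$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:app} states the applications, and Section~\ref{sec:prelim} sets up the entropy tools. The three main theorems are proved in Section~\ref{sec:proof} and the applications in Section~\ref{sec:apply}. Section~\ref{sec:end} lists some open problems.

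\section{Applications}\label{sec:app}

Theorem~\ref{thm:links} yields a bound for every partite hypergraph.

\begin{corollary}\label{cor:general}
Let $r\ge3$. Every $r$-partite $r$-graph $F$ satisfies
\[
s(F)\le(r-1)2^r\kappa(F)^{r-2}e(F).
\]
Consequently, $s(F)=O_r(\Delta(F)^{r-2}e(F))$ and $s(F)=O_r(e(F)^{r/2})$.
\end{corollary}

Lee's general bound is $s(F)\le2v(F)^{r-2}e(F)$~\cite[Theorem 2.3]{Lee}. Another bound follows by combining two earlier results. Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} proved that $\ex(n,F)=O(n^\alpha)$ with $\alpha=r-c_r/\kappa(F)^{r-1}$, and Nie and Spiro~\cite{NS} showed that any such estimate implies $s(F)\le(v(F)-\alpha)/(r-\alpha)$. Thus
\begin{equation}\label{eq:known}
s(F)=O_r(\kappa(F)^{r-1}v(F)).
\end{equation}
This already shows that $s(F)=O(e(F))$ for bounded maximum degree, which answers~\cite[Problem 6.3]{Lee} and gives the weaker of the two conjectures on tight cycles. It yields $O_r(\Delta(F)^{r-1}e(F))$ and $O_r(e(F)^{(r+1)/2})$, and Corollary~\ref{cor:general} lowers both exponents. We shall see that Theorem~\ref{thm:links} also implies \eqref{eq:known}.

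Next, we determine the order of magnitude of many extremal numbers without assuming that the base is Sidorenko.

\begin{corollary}\label{cor:theta}
Let $F$ be the $q$-expansion of a $k$-partite $k$-graph $G$, where $q\ge k\,s(G)/e(G)$. If $t_\ell$ is sufficiently large in terms of $F,t_1,\dots,t_{\ell-1}$, then
\[
\ex(n,F(t_1,\dots,t_\ell))=\Theta\Big(n^{q+\ell-\frac1{e(F)t_1\cdots t_{\ell-1}}}\Big).
\]
The condition on $q$ holds if $k=2$ and $q\ge3$, and also if $k\ge3$ and $q\ge k(k-1)2^k\kappa(G)^{k-2}$.
\end{corollary}

Let $T_q$ be the $q$-uniform loose triangle, that is, the $q$-expansion of $K_3$. Nie and Spiro~\cite{NS} proved that
\begin{equation}\label{eq:triangle}
s(T_q)=3+\frac1{q-2}\qquad(q\ge3).
\end{equation}
The case $q=3$ is due to Fox, Sah, Sawhney, Stoner and Zhao~\cite{FSSSZ}.

\begin{corollary}\label{cor:false}
For every $q\ge4$ and all sufficiently large $t$,
\[
\ex(n,T_q(t))=\Theta(n^{q+2/3})=o\big(n^{q+1-1/s(T_q)}\big).
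\]
Hence \cite[Conjecture 6.4]{Lee} is false in every uniformity $q+1\ge5$.
\end{corollary}

For example, the conjectured exponent for $T_4(t)$ is $33/7$, and the true exponent is $14/3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The host hypergraph $H$ has vertex set $\Omega$, with $|\Omega|=n$, and at least one edge. We write $\lambda(H)=\log(1/p(H))$, or just $\lambda$. Logarithms are natural. An \emph{ordered edge} is an edge together with an ordering of its vertices. For $z\in\Omega$, let $H_z$ be the link of $z$, regarded as a hypergraph on all of $\Omega$. The restriction of a map $\Phi$ to a set $S$ is denoted by $\Phi_S$.

\subsection{Entropy}

We count homomorphisms by constructing random ones of large entropy. This method, and in particular the use of conditionally independent copies, comes from earlier work on Sidorenko's conjecture~\cite{LS,Sze,CKLL}.

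Let $\Ent$ denote Shannon entropy. For a random $X\in\Omega^m$ and any discrete random variable $Y$, define the \emph{deficits}
\[
D(X)=m\log n-\Ent(X),\qquad D(X\mid Y)=m\log n-\Ent(X\mid Y).
\]
The standard properties of entropy take the following form.
\begin{enumerate}
\item[(D1)] Deficits are nonnegative, and $D(X,X'\mid Y)=D(X\mid Y)+D(X'\mid X,Y)$.
\item[(D2)] $D(X\mid Y)\le D(X\mid Y,Y')$, with equality if $X$ and $Y'$ are independent given $Y$.
\item[(D3)] If $X$ lies in a set $C\subseteq\Omega^m$ determined by $Y$, then $D(X\mid Y)\ge\E\log(n^m/|C|)$. Equality holds if $X$ is uniform on $C$ given $Y$.
\end{enumerate}
By (D3), every random homomorphism $\Phi\colon F\to H$ satisfies $t_F(H)\ge e^{-D(\Phi)}$. So, to prove $s(F)\le s$, it suffices to find for each $H$ a random homomorphism with $D(\Phi)\le s\lambda$. The following example is well known.

\begin{lemma}\label{lem:complete}
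Let $H$ be an $r$-graph and $a\ge1$. There is a random homomorphism $\Phi\colon K^{(r)}_{a,\dots,a}\to H$ with $D(\Phi)\le a^r\lambda$ that maps each edge to a uniformly random ordered edge.
\end{lemma}

\begin{proof}
Start with a uniform ordered edge, which has deficit $\lambda$. For $j=1,\dots,r$ in turn, let $X$ be the single variable in part $j$ and let $R$ be the tuple of all other current variables. Replace $X$ by $a$ copies that are independent given $R$. The law of each edge is preserved, and the deficit becomes $D(R)+aD(X\mid R)\le aD(R,X)$.
\end{proof}

\subsection{Tensor power trick}

We need a weighted version of the inequality defining $s(G)$. It follows from the usual tensor power argument, applied to typical sequences.

\begin{lemma}\label{lem:weighted}
Let $G$ be a $k$-partite $k$-graph. Let $X$ be a random $k$-tuple of distinct elements of $\Omega$ whose law is invariant under permuting coordinates, and let $c$ be a symmetric real function on its support. Then there is a random map $\Psi\colon V(G)\to\Omega$ that sends each edge into the support of $X$ and satisfies
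\[
D(\Psi)+\sum_{f\in E(G)}\E\,c(\Psi_f)\le s(G)D(X)+e(G)\,\E\,c(X).
\]
\end{lemma}

\begin{proof}
The support of $X$ is the set of ordered edges of a $k$-graph $J$. Give each homomorphism $\psi\colon G\to J$ the weight $\exp(-\sum_f c(\psi_f))$, and let the total weight be $Wn^{v(G)}$. Since $G$ is $k$-partite, $W>0$. Choose $\Psi$ with probability proportional to its weight. The left side of the required inequality then equals $-\log W$.

Fix $\varepsilon>0$, and identify $(\Omega^m)^k$ with $(\Omega^k)^m$. Let $J_m$ be the $k$-graph on $\Omega^m$ whose ordered edges are the sequences $(x_1,\dots,x_m)$ of ordered edges of $J$ with
\[
\prod_i\Pr[X=x_i]\le e^{-m(\Ent(X)-\varepsilon)}\qquad\text{and}\qquad\sum_i c(x_i)\le m(\E\,c(X)+\varepsilon).
\]
This is well defined by symmetry. For large $m$, a sequence of $m$ independent copies of $X$ meets both conditions with probability at least $1/2$. Hence $p(J_m)\ge\frac12e^{-m(D(X)+\varepsilon)}$.

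A homomorphism $G\to J_m$ is an $m$-tuple of homomorphisms $G\to J$, and the product of their weights is at least $e^{-me(G)(\E c(X)+\varepsilon)}$. Therefore
\[
W^m\ge p(J_m)^{s(G)}\,e^{-me(G)(\E c(X)+\varepsilon)}.
\]
Take $m$-th roots, let $m\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:links}}

We replace domination by control of the marginals of a random homomorphism.

\begin{definition}
A function $w\colon2^{V(M)}\to[0,\infty)$ is a \emph{local bound} for a $q$-graph $M$ if, for every $q$-graph $H$ with at least one edge, there is a random homomorphism $\Phi\colon M\to H$ such that $D(\Phi_S)\le w(S)\lambda(H)$ for all $S\subseteq V(M)$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $F$ have link profile $(L_1,\dots,L_t)$, where $L_1=M$ and $L_i\subseteq M$ for all $i$. If $w$ is a local bound for $M$ with $w(V(L_i))\ge1$ for all $i$, then $s(F)\le\sum_i w(V(L_i))$.
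\end{lemma}

\begin{proof}
Fix a host $H$, and let $Z$ be the last vertex of a uniform ordered edge. Then $\Pr[Z=z]=p(H_z)/(np(H))$, so $\E\,\lambda(H_Z)=\lambda-D(Z)$. Given $Z$, sample $\Phi\colon M\to H_Z$ as in the definition of a local bound. With $S_i=V(L_i)$, we have
\begin{equation}\label{eq:lift}
D(Z,\Phi_{S_i})\le D(Z)+w(S_i)(\lambda-D(Z))\le w(S_i)\lambda.
\end{equation}
Put $Z_1=Z$. For each $i\ge2$, use fresh randomness to sample $Z_i$ from the law of $Z$ given $\Phi_{S_i}$. Then $(Z_i,\Phi_{S_i})$ has the same law as $(Z,\Phi_{S_i})$, so $\Phi$ maps $L_i$ into $H_{Z_i}$. Thus $(\Phi,Z_1,\dots,Z_t)$ is a homomorphism $F\to H$. By (D1), (D2) and \eqref{eq:lift}, its deficit is
\[
D(Z,\Phi)+\sum_{i\ge2}D(Z\mid\Phi_{S_i})\le\sum_{i\ge1}w(S_i)\lambda.\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:lift} is an entropy form of Lee's argument, and it contains Theorem~\ref{thm:Lee}. For a uniform homomorphism, (D1) and (D3) give $D(\Phi_S)\le\log(t_{M-S}(H)/t_M(H))$, and this is at most $d_M(S)\lambda$ when $M$ is dominating.
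\end{remark}

For arbitrary $M$ we use a non-uniform homomorphism, which is built greedily around a set of anchor vertices. The auxiliary hypergraph below appears in~\cite{FSSTZ} with one anchor per part. The procedure is also related to two-sided dependent random choice~\cite{AKS} and to the random greedy embedding of Choongbum Lee~\cite{CLee}. The point here is that $2\kappa(M)$ anchors per part make the embedding costs satisfy a contracting inequality.

\begin{lemma}\label{lem:anchors}
Let $q\ge2$, let $M$ be a $q$-partite $q$-graph, and put $\kappa=\kappa(M)$. Then $w(S)=2^q\kappa^{q-1}|S|$ is a local bound for $M$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_q$ be the parts of $M$. Order $V(M)$ so that, for each $u$, the set $N(u)$ of earlier skeleton neighbours of $u$ has size at most $\kappa$. Put $a=2\kappa$. Take disjoint sets $A_1,\dots,A_q$ of $a$ new vertices each, and let $A$ be their union.

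Define a $q$-graph $\widehat M$ on $A\cup V(M)$. Its edges arise from an edge of $M$ by choosing any $I\subseteq[q]$ and, for each $j\in I$, replacing the vertex in $V_j$ by any vertex of $A_j$. Thus $\widehat M$ contains $M$, and it induces $K^{(q)}_{a,\dots,a}$ on $A$.

We construct a random homomorphism $\Phi\colon\widehat M\to H$. First sample $\Phi_A$ by Lemma~\ref{lem:complete}, so that $D(\Phi_A)\le a^q\lambda$. Then embed $V(M)$ in order. When we reach $u\in V_j$, consider the edges $f\ni u$ of $\widehat M$ whose other vertices are already embedded. Let $C_u$ be the set of $x\in\Omega$ such that $\Phi(f\setminus\{u\})\cup\{x\}\in E(H)$ for all these $f$. This set has two properties.
\begin{enumerate}
\item[(a)] $C_u$ is determined by $\Phi_{A\setminus A_j}$ and $\Phi_{N(u)}$.
\item[(b)] $\Phi(b)\in C_u$ for every $b\in A_j$.
\end{enumerate}
Property (a) holds because $f\setminus\{u\}\subseteq(A\setminus A_j)\cup N(u)$. Property (b) holds because $(f\setminus\{u\})\cup\{b\}$ is an edge of $\widehat M$ that has already been embedded. In particular, $C_u$ is nonempty, and we choose $\Phi(u)$ uniformly from it.

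Put $c(u)=\E\log(n/|C_u|)$. This is the deficit of $\Phi(u)$ given all earlier choices. So (D1) and (D2) give, for every $S\subseteq V(M)$,
\begin{equation}\label{eq:marginal}
D(\Phi_S)\le D(\Phi_S\mid\Phi_A)\le\sum_{u\in S}c(u).
\end{equation}
Choose $u$ with $c(u)$ maximal, say $u\in V_j$. By (b), the tuple $\Phi_{A_j}$ lies in $C_u^{\,a}$. Using (a) and (D3), then (D1), and finally \eqref{eq:marginal}, we obtain
\begin{align*}
a\,c(u)&\le D(\Phi_{A_j}\mid\Phi_{A\setminus A_j},\Phi_{N(u)})\\
&\le D(\Phi_A)+D(\Phi_{N(u)}\mid\Phi_A)\\
&\le a^q\lambda+\kappa\,c(u).
\end{align*}
Hence $c(u)\le a^q\lambda/\kappa=2^q\kappa^{q-1}\lambda$, and the lemma follows from \eqref{eq:marginal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Inequality \eqref{eq:main} follows from Lemmas~\ref{lem:lift} and~\ref{lem:anchors} with $q=r-1$.

For \eqref{eq:sym} we use the averaging behind Shearer's inequality. Let $\Phi$ be a uniform homomorphism from $M$ to an $(r-1)$-graph $H$, so that $D(\Phi)\le s(M)\lambda$. Order $V(M)$ arbitrarily, and let $c(u)$ be the deficit of $\Phi(u)$ given the earlier coordinates. Then $D(\Phi)=\sum_u c(u)$, and $D(\Phi_S)\le\sum_{u\in S}c(u)$ for every $S$.

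Fix $S$, and put $\theta(S)=\max_j|S\cap V_j|/|V_j|$. Let $\gamma$ be a uniformly random part-preserving automorphism. Every vertex lies in $\gamma(S)$ with probability at most $\theta(S)$, and $D(\Phi_{\gamma(S)})=D(\Phi_S)$ for each value of $\gamma$. Averaging over $\gamma$ gives $D(\Phi_S)\le\theta(S)s(M)\lambda$. Vertices in the same part have equal degrees, so
\[
w(S)=\theta(S)s(M)=\frac{s(M)}{e(M)}\max_j d_M(S\cap V_j)
\]
is a local bound. It is at least $1$ on nonempty sets, and Lemma~\ref{lem:lift} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycles}}

We build two random tight paths with the same endpoints, running in opposite directions. Advancing along a tight path replaces the coordinates of an ordered edge in the order $1,\dots,r$, while going backwards replaces them in the order $r,\dots,1$. The two orders generally give different laws for the endpoints. We therefore make both paths imitate a single auxiliary process, chosen so that the total cost of the imitation is independent of its length.

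\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Only the upper bound needs proof. Fix an $r$-graph $H$. For $x\in\Omega^r$, write $x^i$ for its $i$-th coordinate and $x^{-i}$ for the tuple of the others. Write $x\to y$ if
\[
(y^1,\dots,y^i,x^{i+1},\dots,x^r)\text{ is an ordered edge for every }0\le i\le r.
\]
If $x_1\to x_2\to\dots\to x_\ell\to x_1$, then the concatenation of $x_1,\dots,x_\ell$ is a homomorphism $C^{(r)}_{r\ell}\to H$.

Lemma~\ref{lem:complete} with $a=2$ gives a pair $(A,X_0)$ of ordered edges, each uniformly distributed, such that
\[
A\to X_0,\qquad X_0\to A,\qquad D(A,X_0)\le2^r\lambda.
\]
Put $\delta=D(X_0^i\mid X_0^{-i})$. This does not depend on $i$, and $\delta\le\lambda$.

We define uniform ordered edges $X_1,X_2,\dots$ recursively. Once $X_t$ is defined, let $\nu_t$ be the law of $(A,X_t)$, and put
\[
g_t(i)=D(X_t^i\mid X_t^{-i},A)-\delta,\qquad g_t=\max_i g_t(i).
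\]
These numbers are nonnegative by (D2). Let $i_{t+1}$ be an index attaining the maximum; it depends only on the law $\nu_t$. Obtain $X_{t+1}$ from $X_t$ by resampling coordinate $i_{t+1}$ uniformly among the vertices that complete the other coordinates to an edge. Then $X_{t+1}$ is again uniform, and $g_{t+1}(i_{t+1})=0$ by (D2).

\begin{claim}\label{clm:sum}
We have $D(A,X_t)\ge2\lambda$ for all $t$, and $\sum_{t\ge0}g_t\le(2^r-2)\lambda$.
\end{claim}

\begin{proof}
The first statement holds because $D(A,X_t)\ge D(A)+D(X_t)$. With $i=i_{t+1}$, we have
\[
D(A,X_{t+1})=D(A,X_t^{-i})+\delta=D(A,X_t)-g_t.
\]
Summing over $t$ gives the second statement.
\end{proof}

A \emph{$(t,i)$-update} of a random pair $(A,Y)$ replaces $Y^i$ by a fresh sample from the law of $X_t^i$ given $(A,X_t^{-i})$, evaluated at the current value of $(A,Y^{-i})$. We use it in two situations: when $(A,Y)$ has law $\nu_t$, and when $(A,Y)$ has law $\nu_{t-1}$ and $i=i_t$. In both, $(A,Y^{-i})$ has the law of $(A,X_t^{-i})$. So the updated pair has law $\nu_t$, and in particular the updated $Y$ is an ordered edge. By (D2), the deficit of the new vertex, given everything sampled before it, is $\delta+g_t(i)$.

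For $t\ge1$, \emph{round $t$} starts from a pair with law $\nu_{t-1}$ and visits the coordinates in either increasing or decreasing order. It applies a $(t-1,i)$-update at each coordinate $i$ visited before $i_t$, and a $(t,i)$-update at $i_t$ and at each coordinate visited afterwards. The result has law $\nu_t$. If the round turns $x$ into $y$, then $x\to y$ for the increasing order and $y\to x$ for the decreasing order. Since $g_t(i_t)=0$, the $r$ new vertices have total conditional deficit at most
\[
r\delta+(i_t-1)g_{t-1}+(r-i_t)g_t\qquad\text{or}\qquad r\delta+(r-i_t)g_{t-1}+(i_t-1)g_t,
\]
respectively. These two bounds add up to $2r\delta+(r-1)(g_{t-1}+g_t)$.

Write $\ell=2m+2+\varepsilon$ with $m\ge0$ and $\varepsilon\in\{0,1\}$. Start from a pair $(A,Y_0)$ with law $\nu_0$, and perform rounds $1,\dots,m$ using the increasing order. If $\varepsilon=1$, follow them by $(m,i)$-updates for $i=1,\dots,r$, which add deficit at most $r\delta+rg_m$. This produces a random sequence
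\[
P\colon\quad A\to Y_0\to Y_1\to\dots\to Y_{m+\varepsilon}.
\]
Separately, start from a pair $(A',Y'_0)$ with law $\nu_0$, and perform rounds $1,\dots,m$ using the decreasing order. This produces
\[
P'\colon\quad Y'_m\to\dots\to Y'_1\to Y'_0\to A'.
\]
When we add the bounds for all the rounds, each $g_t$ has coefficient at most $2r-1$. Therefore
\begin{equation}\label{eq:paths}
D(P)+D(P')\le2^{r+1}\lambda+(\ell-2)r\delta+(2r-1)\sum_{t\ge0}g_t.
\end{equation}

The pairs $(A,Y_{m+\varepsilon})$ and $(A',Y'_m)$ both have law $\nu_m$. Couple $P$ and $P'$ so that these pairs coincide and the two sequences are independent given the common pair. Their union is a closed sequence with $(m+1+\varepsilon)+(m+1)=\ell$ arrows, so it gives a random homomorphism $\Phi\colon C^{(r)}_{r\ell}\to H$. By (D1), (D2), \eqref{eq:paths} and Claim~\ref{clm:sum},
\begin{align*}
D(\Phi)&=D(P)+D(P')-D(A,X_m)\\
&\le\big(2^{r+1}+(\ell-2)r+(2r-1)(2^r-2)-2\big)\lambda\\
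&=\big(r\ell+(2r+1)2^r-6r\big)\lambda.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extremal}}

The proof of \eqref{eq:Lee} compares the number of copies of $F$ in the links with the number of all maps $V(F)\to\Omega$. This is wasteful when few $q$-sets lie in an edge. Instead, we sample a vertex $Z$ and a copy of $F$ in its link, and we estimate how much the copy reveals about $Z$. The monotone sequence $(\delta_j)$ used below is closely related to the ratio sequence of Chao and Yu~\cite{CY}.

\begin{lemma}\label{lem:one}
With $F$, $q$ and $\rho$ as in Theorem~\ref{thm:extremal}, we have $\ex(n,F(t))=O_{F,t}(n^{q+1-1/\rho})$.
\end{lemma}

\begin{proof}
Put $r=q+1$, and let $H$ be an $F(t)$-free $r$-graph. Implicit constants depend only on $F$ and $t$. If $e(G)=1$, then each $q$-set lies in fewer than $t$ edges, and we are done. So assume $e(G)\ge2$, whence $\rho\ge2$.

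While some $q$-set lies in at least one but fewer than $\sqrt n$ edges, delete these edges. This removes at most $n^{q+1/2}\le n^{r-1/\rho}$ edges. We may therefore assume that $H$ is nonempty and that each $q$-set lies in no edge or in at least $\sqrt n$ edges. It suffices to prove that $\rho\lambda\ge\log n-O(1)$.

Let $(U_1,\dots,U_r)$ be a uniform ordered edge, and put $\delta_j=D(U_j\mid U_1,\dots,U_{j-1})$. By symmetry, (D1) and (D2),
\begin{equation}\label{eq:monotone}
0\le\delta_1\le\dots\le\delta_r,\qquad\delta_1+\dots+\delta_r=\lambda.
\end{equation}
Write this edge as $(X,Y,Z)$, where $X\in\Omega^k$, $Y\in\Omega^{q-k}$ and $Z\in\Omega$. Let $\mu(y\mid x)$ and $\mu(y\mid x,z)$ be the conditional laws of $Y$. For $(x,z)$ in the support of $(X,Z)$, define
\[
c_z(x)=\sum_y\mu(y\mid x,z)\log\frac{\mu(y\mid x,z)}{\mu(y\mid x)}.
\]
This function is symmetric in the coordinates of $x$. Its mean is the mutual information of $Y$ and $Z$ given $X$, so
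\begin{equation}\label{eq:mean}
\E\,c_Z(X)=D(Z\mid X,Y)-D(Z\mid X)=\delta_r-\delta_{k+1}.
\end{equation}

Given $Z=z$, sample $\Psi\colon V(G)\to\Omega$ by Lemma~\ref{lem:weighted}, applied to $c_z$ and to the law of $X$ given $Z=z$. Then, independently for each $f\in E(G)$, sample $Y_f$ from $\mu(\,\cdot\mid\Psi_f,Z)$, and use it as the image of the $q-k$ vertices added to $f$. The result $\Phi=(\Psi,(Y_f)_f)$ is a homomorphism $F\to H_Z$. The lemma follows from the next two claims.

\begin{claim}
$D(\Psi)+D(Z\mid\Phi)\le\rho\lambda$.
\end{claim}

\begin{proof}
Entropy is at most cross-entropy, so $\Ent((Y_f)_f\mid\Psi)\le-\sum_f\E\log\mu(Y_f\mid\Psi_f)$. By construction, $\Ent((Y_f)_f\mid\Psi,Z)=-\sum_f\E\log\mu(Y_f\mid\Psi_f,Z)$. Hence
\[
D(Z\mid\Phi)-D(Z\mid\Psi)=\Ent((Y_f)_f\mid\Psi)-\Ent((Y_f)_f\mid\Psi,Z)\le\sum_f\E\,c_Z(\Psi_f).
\]
Since $D(X\mid Z)=\delta_2+\dots+\delta_{k+1}$, Lemma~\ref{lem:weighted} and \eqref{eq:mean} now give
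\begin{align*}
D(\Psi)+D(Z\mid\Phi)&\le D(Z)+D(\Psi\mid Z)+\sum_f\E\,c_Z(\Psi_f)\\
&\le\delta_1+s(G)(\delta_2+\dots+\delta_{k+1})+e(G)(\delta_r-\delta_{k+1}).
\end{align*}
We have $1\le e(G)\le\rho$ and $s(G)\le\rho+\rho(q-k)/k$. Also, $\delta_2+\dots+\delta_{k+1}\le k\delta_{k+1}$. So the last expression is at most
\[
\rho\big[\delta_1+\dots+\delta_{k+1}+(q-k-1)\delta_{k+1}+\delta_r\big].
\]
If $k=q$, the bracket equals $\lambda$. If $k<q$, then \eqref{eq:monotone} gives $(q-k-1)\delta_{k+1}\le\sum_{j=k+2}^{r-1}\delta_j$, so the bracket is at most $\lambda$.
\end{proof}

\begin{claim}
$D(\Psi)+D(Z\mid\Phi)\ge\log n-O(1)$.
\end{claim}

\begin{proof}
Let $\alpha$ and $\beta$ be the probabilities that $\Psi$ and $\Phi$, respectively, are not injective. Given $Z$ and all other coordinates of $\Phi$, each coordinate of each $Y_f$ is uniform on at least $\sqrt n$ vertices. Hence $\beta\le\alpha+v(F)^2/\sqrt n$.

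There are at most $v(G)^2n^{v(G)-1}$ non-injective maps $V(G)\to\Omega$. Conditioning on whether $\Psi$ is injective, we get
\[
D(\Psi)\ge\alpha\log n-\log(2v(G)^2).
\]
If $\Phi$ is injective, its image is a copy of $F$, and every possible value of $Z$ extends all edges of this copy to edges of $H$. Such a value lies outside the copy, since $F$ has no isolated vertices. As $H$ is $F(t)$-free, there are fewer than $t$ such values. So (D3) gives
\[
D(Z\mid\Phi)\ge(1-\beta)\log n-\log t.
\]
Adding the two inequalities proves the claim.
\end{proof}

Together, the claims give $p(H)=O(n^{-1/\rho})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
We use the classical induction step of Erd\H{o}s~\cite{Erd}. Let $J$ be a $j$-graph with $\ex(n,J)=O(n^{j-\eta})$, where $0<\eta\le1$, and let $H$ be a $J(t)$-free $(j+1)$-graph. The common link of any $t$ vertices of $H$ is $J$-free, so
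\[
\sum_{f\in\binom\Omega j}\binom{\deg_H(f)}t\le\binom nt\ex(n,J),
\]
where $\deg_H(f)$ counts the edges containing $f$. By convexity, the average of $\deg_H(f)$ is $O(n^{1-\eta/t})$. Thus $\ex(n,J(t))=O(n^{j+1-\eta/t})$.

Now $F(t_1,\dots,t_\ell)$ is isomorphic to $F(t_\ell)(t_1,\dots,t_{\ell-1})$. Start from Lemma~\ref{lem:one} for $F(t_\ell)$, with $\eta=1/\rho$, and apply this step $\ell-1$ times.
\end{proof}

\section{Applying main theorems}\label{sec:apply}

\subsection{Proof of Corollary~\ref{cor:general}}

\begin{proof}
Let $(L_1,\dots,L_t)$ be the link profile of $F$, and put $M=\bigcup_iL_i$. Then $\kappa(M)\le\kappa(F)$. As in~\cite{Lee}, add to the last part of $F$ a new vertex with link $M$. This cannot increase any homomorphism density, so \eqref{eq:main} gives
\begin{equation}\label{eq:apply}
s(F)\le2^{r-1}\kappa(M)^{r-2}\Big(v(M)+\sum_iv(L_i)\Big)\le2^r\kappa(F)^{r-2}\sum_iv(L_i).
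\end{equation}
The first assertion follows from $\sum_iv(L_i)\le(r-1)e(F)$. The second follows from $\kappa(F)\le(r-1)\Delta(F)$. For the third, the skeleton has a subgraph of minimum degree $\kappa(F)$. Hence $\binom{\kappa(F)+1}2\le\binom r2e(F)$, and $\kappa(F)\le r\sqrt{e(F)}$.
\end{proof}

The sum $\sum_iv(L_i)$ counts the skeleton edges that meet the last part, so it is also at most $\kappa(F)v(F)$. Thus \eqref{eq:apply} implies \eqref{eq:known}, with the explicit constant $2^r$.

\subsection{Proof of Corollaries~\ref{cor:theta} and~\ref{cor:false}}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
The hypothesis on $q$ says that $\rho=e(G)=e(F)$, so Theorem~\ref{thm:extremal} gives the upper bound. The lower bound is Theorem~\ref{thm:CLYY} applied to $F(t_1,\dots,t_{\ell-1})$, which has $e(F)t_1\cdots t_{\ell-1}$ edges.

For $k\ge3$, the sufficient condition on $q$ follows from Corollary~\ref{cor:general}. For $k=2$, it is enough to show that $s(G)\le\frac32e(G)$. Homomorphism densities are multiplicative over components, so we may assume that $G$ is connected. If $G$ is a tree, then it is Sidorenko~\cite{Sid}. Otherwise $v(G)\le e(G)$, and \eqref{eq:CFS} applies.
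\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
The hypergraph $T_q$ is the $q$-expansion of the $3$-partite $3$-graph $T_3$. By \eqref{eq:triangle}, we have $3s(T_3)/e(T_3)=4\le q$. So Corollary~\ref{cor:theta} gives $\ex(n,T_q(t))=\Theta(n^{q+1-1/3})$ for large $t$. On the other hand, \eqref{eq:triangle} gives $s(T_q)>3$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our results do not decide whether $s(F)=O_r(e(F))$ for all $r$-partite $r$-graphs $F$. For the $3$-graph of a Latin square of order $m$, which has $m^2$ edges, Corollary~\ref{cor:general} gives only the trivial order $m^3$. By taking the host to be the triangles of a graph $G$, a linear bound in this case would give $t_{K_{m,m,m}}(G)\ge t_{K_3}(G)^{O(m^2)}$ for every $G$.

\begin{problem}
Is there $\varepsilon>0$ such that $s(F)=O(e(F)^{3/2-\varepsilon})$ for all $3$-partite $3$-graphs $F$?
\end{problem}

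We have not tried to optimize the constant in Theorem~\ref{thm:cycles}. Its exponential dependence on $r$ comes only from the initial pair $(A,X_0)$.

\begin{problem}
For fixed $r$, does $s(C^{(r)}_{r\ell})-r\ell$ tend to $0$ as $\ell\to\infty$?
\end{problem}

Finally, Corollary~\ref{cor:false} leaves Lee's conjecture open in uniformities $3$ and $4$. A natural test case is $T_3(t)$. For large $t$, Theorem~\ref{thm:CLYY} and \eqref{eq:Lee} place its extremal number between $\Omega(n^{11/3})$ and $O(n^{15/4})$.

\begin{problem}
Determine the order of $\ex(n,T_3(t))$ for large $t$.
\end{problem}

\end{document}
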